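# The Four-Simplex Amplitude of the SO(4,C) Barrett-Crane Model and its Asymptotic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\{10\chi\}$ symbol of the $SO(4,\mathbb C)$ Barrett-Crane model is defined by dividing out the full gauge group. It is proved to be finite and non-negative. Its asymptotic expansion for generic large complex areas $A$ is derived with rigorous error terms. The leading term is positive, does not oscillate, and has order $|A|^{-4}$. The complex Regge action enters at order $|A|^{-9}$, with an explicit measure factor. A finite difference in the labels removes all the terms that hide it.

## 1 Introduction

Maran [1] extended the Barrett-Crane model [2] to the group $SO(4,\mathbb C)$. That paper writes the four-simplex amplitude as an integral over five points of the complex three-sphere. It argues from the stationary points that complex Regge calculus controls the asymptotic limit. The argument is formal: the integral contains an infinite gauge volume, its domain is non-compact, and its integrand is singular. We know of no later work that defines this amplitude or determines its size.

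We prove that the gauge fixed amplitude is finite (Theorem 1) and non-negative (Theorem 2), and we derive its asymptotic expansion (Theorem 3). The expansion corrects the conclusion of [1], since the Regge terms are smaller than the leading term by five powers of the areas. They appear at leading order in a finite difference of the amplitude (Theorem 4).

## 2 The SO(4,C) Barrett-Crane Model

### 2.1 The Gauge Fixed $\{10\chi\}$ Symbol

We write $du$ for Lebesgue measure on a complex vector space, so that $\delta(au)=|a|^{-2}\delta(u)$ on $\mathbb C$. The letter $c$ denotes positive constants independent of the labels, and $\varepsilon>0$ is arbitrarily small.

Associate a point $x_i$ of $CS^3=\{x\in\mathbb C^4:x\cdot x=1\}$ with each tetrahedron $i=1,\dots,5$. The ten triangles are the *links* $e=ij$. Put
$$G_{ij}=x_i\cdot x_j=\cos\Theta_{ij},\qquad P=\det G,$$
and let $D_k$ be the principal minor of $G$ omitting $k$. A link is *null* if $G_e=\pm1$. Over $\mathbb C$ this does not imply $x_i=\pm x_j$.

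Each link has a label $A_e=2\chi_e=n_e+i\rho_e$ with $n_e\in\mathbb Z$ and $\rho_e\in\mathbb R$. The propagator of [1], a multiple of a principal series character of $SL(2,\mathbb C)$, is
$$K_A=\frac{\cos(\operatorname{Re}A\Theta)}{|\sin\Theta|^2}.$$

The product of the ten propagators is invariant under $SO(4,\mathbb C)$. Fixing one point, as is done in the Lorentzian model [3], still leaves the infinite volume of $SO(3,\mathbb C)$. We therefore divide by the whole group.

Lebesgue measure for $x_1,\dots,x_4\in\mathbb C^4$ is Haar measure times $|D_5|^{-1}$ times Lebesgue measure for their Gram matrix. In the coordinates $G_{i5}$, the measure $dx_5$ gives another factor $|D_5|^{-1}$, while $\delta(x_5\cdot x_5-1)=|D_5|^2\delta(P)$. So the quotient measure is a multiple of $\delta(P)\prod dG_e$, and we define
$$Z(A)=\int\delta(P)\prod_eK_{A_e}\,dG_e=\int_Te^{i\operatorname{Re}A\cdot\Theta}\,d\mu,\qquad d\mu=2^{-10}\delta(P)\,d\Theta.\tag{1}$$
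Here $T=(\mathbb C/2\pi\mathbb Z)^{10}$, and $\mu$ is carried by the smooth part of the hypersurface $H=\{P=0\}\subset T$. The real analogue of (1) is due to Freidel and Louapre [4].

The map $x_i\to-x_i$ shifts four angles by $\pi$ and preserves $\mu$. Hence $Z(A)=0$ unless $\sum_jn_{ij}$ is even for every $i$. Labels satisfying this condition are *admissible*.

### 2.2 Finiteness

Finiteness of the Lorentzian symbol was proved by Baez and Barrett [3]. Christensen [5] treated singular propagators by averaging over spanning trees with Hölder's inequality. We use the same averaging idea with larger subgraphs. The analogous integral for a tetrahedron, over any local field, is studied by Venkatesh and Wang [6].

**Theorem 1.** *Let $w_e=|1-G_e^2|^{-1}$. The integral $\int\delta(P)\prod_ew_e^q\,dG_e$ is finite if and only if $\frac12<q<\frac65$. In particular (1) converges absolutely, and $|Z(A)|\le Z(0)<\infty$. Moreover, for each compact $C\subset T$,*
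$$\mu\big(C\cap\{|\sin\Theta_e|^2\le\sigma\}\big)\lesssim\sigma^{1-\varepsilon}.\tag{2}$$

*Proof.* For $\alpha,\gamma\ge0$ with $\alpha+\gamma<2<2\alpha+\gamma$,
$$\sup_{v\in\mathbb C}\int_{\mathbb C}|1-u^2|^{-\alpha}|u-v|^{-\gamma}\,du<\infty.\tag{3}$$
On $|u|\le2$ this follows from Hölder's inequality. On $|u|>2$ one splits the integral according to whether $|u-v|\ge|u|/2$. By the inequality of the means, $|u-v|^{-\gamma}$ may be replaced by $|Q(u)|^{-\gamma/2}$, uniformly over monic quadratics $Q$.

Let $\mathcal Q$ be the set of vectors $(q_e)$ for which $\int\delta(P)\prod w_e^{q_e}dG_e$ is finite. It is convex by Hölder's inequality, and invariant under permutations of the five points.

Put $y_0=G_{12}$, and $y_k=G_{1k}$, $y_k'=G_{2k}$ for $k=3,4,5$. The component of $x_k$ orthogonal to $x_1,x_2$ is $r_k(\cos\phi_k,\sin\phi_k)$, where $\phi_k\in\mathbb C/2\pi\mathbb Z$ and
$$r_k^2=\frac{Q_k}{1-y_0^2},\qquad Q_k=1-y_0^2-y_k^2-y_k'^2+2y_0y_ky_k'.$$
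The pair $x_1,x_2$ contributes the measure $|1-y_0^2|\,dy_0$. Each $x_k$ contributes $c\,|1-y_0^2|^{-1}dy_k\,dy_k'\,d\phi_k$. The remaining gauge freedom sets $\phi_3=0$, so the quotient measure is
$$c\,|1-y_0^2|^{-2}\,dy_0\,d\phi_4\,d\phi_5\prod_kdy_k\,dy_k'.$$
For $k=4,5$ we have $G_{3k}=m_k+r_3r_k\cos\phi_k$, with $m_k$ independent of the $\phi$'s.

Put the exponent $\alpha_0$ on the link $12$, $\alpha$ on its six adjacent links, $\beta$ on $34$ and $35$, and $0$ on $45$, where
$$0<\beta<\tfrac14,\qquad1<\alpha<2-4\beta,\qquad4\beta-1<\alpha_0<4\beta.$$
With $u=\cos\phi_k$, estimate (3) bounds the $\phi_k$ integral by $c|r_3r_k|^{-2\beta}$. The two integrals together give
$$c\,|1-y_0^2|^{4\beta}|Q_3|^{-2\beta}|Q_4Q_5|^{-\beta}.$$
Since $-Q_k$ is a monic quadratic in $y_k$, (3) bounds the $y_k$ integrals uniformly. The $y_k'$ integrals converge because $1<\alpha<2$. What remains is $\int|1-y_0^2|^{-2-\alpha_0+4\beta}dy_0$, which is finite.

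So this vector lies in $\mathcal Q$. Its average over permutations is the constant vector $q=(\alpha_0+6\alpha+2\beta)/10$, and these values fill $(\frac12,\frac65)$.

Both endpoints diverge. With $x_1,\dots,x_4$ near an independent configuration, the shell $|x_5|\sim R$ has volume of order $R^4$, and each $w_{i5}\gtrsim R^{-2}$. This excludes $q=\frac12$. At $q=\frac65$ the integral near $\Theta=0$ diverges logarithmically, by (9) below. Convexity excludes the other values.

Finally, for each link $b$, the vector equal to $2$ on the links adjacent to $b$ and $0$ elsewhere lies in the closure of $\mathcal Q$. Average these vectors with weight $\varepsilon$ on $b=e$ and weight $(1-\varepsilon)/6$ on each $b$ adjacent to $e$. The result is $2-2\varepsilon$ on $e$, $1+\varepsilon$ on the adjacent links, and $\frac43(1-\varepsilon)$ on the other three. On a compact set the exponents may be lowered. Thus $\int_Cw_e^{1-3\varepsilon}d\mu<\infty$, and (2) follows from Chebyshev's inequality. ∎

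### 2.3 Positivity

Baez and Christensen [7] determined the sign of the Riemannian symbol using a sum over intertwiners. In the complex case five cross ratios play the role of the intertwiners.

**Theorem 2.** *$Z(A)\ge0$ for all labels.*

*Proof.* Let $A$ be admissible. Identify $x_i$ with $g_i\in SL(2,\mathbb C)$, so that $g_i^{-1}g_j$ has eigenvalues $e^{\pm i\Theta_{ij}}$. Let $\psi=(z,1)$ and $\psi'=(z',1)$, and let $\langle\,,\rangle$ be the symplectic form. Let $\chi_A$ be the unitary character of $\mathbb C^*$ with $\chi_A(e^{i\Theta})=e^{i\operatorname{Re}A\Theta}$.

The quadratic $\langle g_i\psi,g_j\psi\rangle$ in $z$ has discriminant $-4\sin^2\Theta_{ij}$. Its roots are the eigenlines of $g_i^{-1}g_j$. Therefore
$$K_A(x_i,x_j)=2\int dz\,dz'\,\delta(\langle\psi',g_i\psi\rangle)\,\delta(\langle\psi',g_j\psi\rangle)\,\chi_A(a_j/a_i),\tag{4}$$
where $g_i\psi=a_i\psi'$ and $g_j\psi=a_j\psi'$ on the support.

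Insert (4) for every link and integrate over one point $x$. Number its links $1,\dots,4$, and put $z_{[ab]}=z_a-z_b$ and $t=z_{[12]}z_{[34]}/(z_{[13]}z_{[24]})$. The four constraints have the form $x\cdot f_a=0$, and
$$\int dx\,\delta(x\cdot x-1)\prod_a\delta(x\cdot f_a)=\tfrac12\,\delta\big(\det(f_1,\dots,f_4)\big)=\frac{c\,\delta(t-t')}{|z_{[13]}z_{[24]}|^2\,|z'_{[13]}z'_{[24]}|^2}.$$
The last step uses that the matrix with rows $(z_az_a',z_a,z_a',1)$ has determinant $\pm z_{[13]}z_{[24]}z'_{[13]}z'_{[24]}(t-t')$.

The four multipliers at this point satisfy $a_ba_d=z_{[bd]}/z'_{[bd]}$. Hence $a_b=\pm\alpha_b(z)/\alpha_b(z')$ with one common sign, where
$$\alpha_1=(z_{[12]}z_{[13]}/z_{[23]})^{1/2},\qquad\alpha_b=z_{[1b]}/\alpha_1\quad(b>1),$$
for a fixed measurable square root. The common sign drops out by admissibility.

After all five integrations, the integrand is $F(z)\overline{F(z')}\prod_i\delta(t_i(z)-t_i(z'))$ for a single function $F$ of ten variables. Appendix A shows that the configurations on which these delta functions are not transversal can be ignored.

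The gauge group acts by independent Möbius transformations on $z$ and $z'$. Fix three of the $z_e$, and the corresponding $z_e'$, to the same three values. Theorem 1 allows Fubini's theorem, which gives
$$Z(A)=c\int_{\mathbb C^5}dt\,\Big|\int_{\mathbb C^7}dz\,F(z)\,\delta(t-t(z))\Big|^2.\qquad∎$$

## 3 The Asymptotic Limit of the SO(4,C) Barrett-Crane Model

For the real groups, Barrett and Williams [8] found the Regge term. Baez, Christensen and Egan [9], Barrett and Steele [10], and Freidel and Louapre [4] found that degenerate configurations dominate it, with order $\lambda^{-2}$ against $\lambda^{-9/2}$ when the spins are scaled by $\lambda$. Kamiński and Steinhaus [11] computed the Riemannian measure factor. In the complex case one must also control the null links and the ends of the non-compact hypersurface $H$.

### 3.1 The Expansion

A complex four-simplex is a vector $s\in\mathbb C^{10}$ of squared edge lengths. Its squared volume $V^2$, squared tetrahedron volumes $V_i^2$ and squared areas $A_{ij}(s)^2$ are the usual polynomials in $s$. Put
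$$J=\det\big(\partial A_e(s)^2/\partial s_f\big).$$
At the regular simplex this matrix is a multiple of the adjacency matrix of the Petersen graph, whose eigenvalues are $3,1,-2$. So $J\not\equiv0$. For generic $A$ the system $A_e(s)^2=A_e^2$ therefore has a finite non-empty set of solutions, and $V,V_i,J\ne0$ at each of them. Asante and Brysiewicz [12] find 64 solutions; we do not use this number.

Let $\Gamma$ be the Gram matrix of the edge vectors from vertex 5. Extend $\operatorname{adj}\Gamma/36$ to a symmetric $5\times5$ matrix $N$ with zero row sums. This is the Gram matrix of the volume-weighted normals, so $N_{ii}=V_i^2$. The dihedral angles $\Theta^s$ of a solution are defined by
$$\cos\Theta_{ij}=\frac{N_{ij}}{V_iV_j},\qquad\sin\Theta_{ij}=\frac{4VA_{ij}}{3V_iV_j}.\tag{5}$$
For admissible $A$, $\cos(\operatorname{Re}A\cdot\Theta^s)$ does not depend on the choice of the square roots $V,V_i$.

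**Theorem 3.** *There is an open cone $U\subset\mathbb C^{10}$, with complement of measure zero, such that the following holds. As $|A|\to\infty$ through admissible labels with $A/|A|$ in a compact subset of $U$,*
$$Z=Z_{\rm par}+Z_{\rm null}+Z_{\rm Regge}+Z_{\rm flat}+O(|A|^{-\infty}).$$

1. *The parallel configurations give $Z_{\rm par}\sim Z_0+Z_1+Z_2+\cdots$, where $Z_k$ is smooth on $U$ and homogeneous of degree $-4-2k$. The leading term is strictly positive, and for almost every $A$*
$$Z_0(A)=c\int_{L/SO(3,\mathbb C)}\prod_e\delta(p_e\cdot p_e-A_e^2).\tag{6}$$
*Here $L$ is the linear space of vectors $p_{ij}=-p_{ji}\in\mathbb C^3$ with $\sum_jp_{ij}=0$ for all $i$.*

2. *The other configurations with a null link give $Z_{\rm null}=O(|A|^{-7+\varepsilon})$.*

3. *The complex four-simplices with areas $A$ give*
$$Z_{\rm Regge}=\frac{27\pi^9}{2^{20}}\sum_s\frac{\prod_i|V_i|^2}{|V|^7|J|}\cos\Big(\operatorname{Re}\sum_eA_e\Theta^s_e\Big)+O(|A|^{-10}).\tag{7}$$

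4. *The stationary points $\Theta^F$ of $A\cdot\Theta$ on the locus where $G$ has rank three and no link is null give a finite, possibly empty, sum*
$$Z_{\rm flat}=\sum_Fb_F(A)\cos(\operatorname{Re}A\cdot\Theta^F)+O(|A|^{-10}).\tag{8}$$
*Each $b_F$ is positive. The coefficients in (7) and (8) are homogeneous of degree $-9$.*

The proof occupies Sections 3.2 to 3.6.

### 3.2 Localization

The following lemma is proved in Appendix B.

**Lemma.** *There is an open cone $U$ of full measure with the following property. Near each $A_0\in U$ there are finitely many distinct points $\Theta^{(j)}(A)\in H$, holomorphic and homogeneous of degree zero in $A$. Choose cutoffs $\varphi_j$ of small support, equal to one near $\Theta^{(j)}(A_0)$. Using a local branch of $\Theta$, define for all complex $A$*
$$I_j(A)=\int\varphi_j\,e^{i\operatorname{Re}A\cdot\Theta}d\mu,\qquad\Phi_j(A)=A\cdot\Theta^{(j)}(A).$$
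*Then, in a conic neighbourhood of $A_0$:*

*(a) $Z=\sum_jI_j+O(|A|^{-\infty})$ when the $n_e$ are integers.*

*(b) $\partial\Phi_j/\partial A_e=\Theta_e^{(j)}$.*

*(c) As $\lambda\to\infty$, $e^{-i\lambda\operatorname{Re}\Phi_j(A)}I_j(\lambda A)\sim\sum c_{a,k}(A)\lambda^{-a}(\log\lambda)^k$, locally uniformly with all derivatives in $A$. The exponents $a$ form a discrete set bounded below, and $k$ is bounded.*

We remove further closed null sets from $U$ as needed. In particular, we assume that the rank of $G$ and the set of null links at $\Theta^{(j)}(A)$ are locally constant, and that no non-empty signed sum of distinct $A_e$ vanishes. We now treat each type of point.

### 3.3 Rank One: the Parallel Configurations

The rank one points are the 16 points $G_{ij}=\epsilon_i\epsilon_j$ with $\epsilon_i=\pm1$. They contribute equally for admissible labels, so consider $\Theta=0$.

Near this point $H$ is exactly a cone in stereographic coordinates. Put $\gamma_1=1$, $\gamma_i=\cos(\Theta_{1i}/2)$ and
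$$\ell_{ij}=\frac{2\sin(\Theta_{ij}/2)}{\gamma_i\gamma_j}.$$
The map $\Theta\mapsto\ell$ is odd and tangent to the identity. For $i,j\ge2$, with $\ell_{ii}=0$, the half-angle formulas give
$$\tfrac12(\ell_{1i}^2+\ell_{1j}^2-\ell_{ij}^2)=\frac{G_{ij}-G_{1i}G_{1j}}{\gamma_i^2\gamma_j^2}.$$
Let $P_0(\ell)$ be the determinant of the left side, a homogeneous polynomial of degree 8. Then $P=P_0\prod\gamma_i^4$, and so
$$d\mu=b(\ell)\,d\mu_0,\qquad d\mu_0=2^{-10}\delta(P_0)\,d\ell,\tag{9}$$
with $b$ smooth and even and $b(0)=1$. The measure $\mu_0$ is homogeneous of degree $20-16=4$. It is locally finite by the convergence part of Theorem 1, and hence tempered.

Take an even cutoff $\varphi$ and a test function $u(A)$, and put $\hat u(\Theta)=\int u(A)e^{i\operatorname{Re}A\cdot\Theta}dA$. Then
$$\int I_j(\lambda A)u(A)\,dA=\lambda^{-4}\int\hat u\big(\lambda\Theta(\ell/\lambda)\big)\,(\varphi b)(\ell/\lambda)\,d\mu_0(\ell).$$
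The integrand is a Schwartz function of $\ell$ that depends smoothly and evenly on $1/\lambda$. So the right side has an expansion in the powers $\lambda^{-4-2k}$. Comparison with part (c) of the Lemma shows that all other coefficients $c_{a,k}$ vanish. This proves the expansion of $Z_{\rm par}$, with $Z_0=16\hat\mu_0$.

It remains to compute $\hat\mu_0$. The result is the complex analogue of the degenerate amplitudes of [9, 10].

The calculation of Section 2.1, in three dimensions, expresses $\mu_0$ through five points $\xi_i\in\mathfrak{sl}(2,\mathbb C)\cong\mathbb C^3$ modulo translations and rotations. Here $\pm\ell_{ij}$ are the eigenvalues of $\xi_i-\xi_j$, and the measure is $c\prod|\ell_e|^{-2}d\xi$, summed over signs.

Introduce eigenlines $z_e$ as in (4). Let $\nu_e$ be the nilpotent matrix with $\operatorname{tr}(\nu_e\xi)=\langle\psi_e,\xi\psi_e\rangle$. Fixing $\xi_1$ and three of the $z_e$, we get
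$$\int\hat u\,d\mu_0=c\int dz\int d\xi\prod_e\delta\big(\operatorname{tr}\nu_e(\xi_i-\xi_j)\big)\,\hat u(\ell).$$
For generic $z$ the ten linear constraints are independent (Appendix A) and define a plane. On this plane $\ell_e=\frac12\operatorname{tr}h_e(\xi_i-\xi_j)$, where $h_e$ is traceless and $h_e\psi_e=\psi_e$. The linear map $\ell$ is injective on the plane for generic $z$, since otherwise $\mu_0$ would not be locally finite.

Fourier inversion turns the inner integral into
$$c\int dA\,db\;u(A)\prod_{i=2}^5\delta\Big(\sum_jp_{ij}\Big),\qquad p_e=A_eh_e+b_e\nu_e.$$
The measure $dz_e\,db_e$ is the invariant measure $c\,\delta(p_e\cdot p_e-A_e^2)\,dp_e$ on the adjoint orbit. Integrating over $z$ gives (6), as an identity of positive measures.

The self-dual parts of the area bivectors of a Euclidean four-simplex form a point of $L$, with lengths proportional to the areas [2]. Since $J\not\equiv0$, the map $p\mapsto(p_e\cdot p_e)$ is dominant on $L$. For $A$ outside an algebraic hypersurface its fibre therefore contains a regular point. A neighbourhood of that point contributes a continuous positive density to (6). Hence $Z_0>0$.

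### 3.4 Rank Two

At a rank two point, $G_{ij}=\cos(\phi_i-\phi_j)$, and $ij$ is null exactly when $\phi_i-\phi_j\in\pi\mathbb Z$. Let $S$ be one class of indices under this relation, and choose $a\in S$, $b\notin S$. Consider the infinitesimal rotation
$$\dot x_i=G_{ai}x_b-G_{bi}x_a\quad(i\in S),\qquad\dot x_j=0\quad(j\notin S).$$
It defines a polynomial vector field of the form $\dot G=BG+GB^T$, so $\dot P=2(\operatorname{tr}B)P$.

This field changes only the links between $S$ and its complement. These are not null, so the field lifts to a holomorphic vector field near the given point of $T$. Its real flows multiply $\mu$ by smooth functions.

At the given point, for $i\in S$ and $j\notin S$,
$$\dot G_{ij}=G_{ai}G_{bj}-G_{bi}G_{aj}=\sin(\phi_a-\phi_b)\sin(\phi_i-\phi_j).$$
Thus $A\cdot\dot\Theta=\sin(\phi_a-\phi_b)\sum\pm A_{ij}\ne0$. Repeated integration by parts gives $I_j=O(|A|^{-\infty})$.

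### 3.5 Rank Three or Four with a Null Link

Jacobi's identity says that on $H$ the square of the cofactor of $G_{45}$ is $D_4D_5$. Let $\Theta'$ denote the nine angles other than $\Theta_{45}$. Then, with a sum over at most four roots $\Theta_{45}$,
$$d\mu=c\sum\frac{d\Theta'}{|\sin\Theta_{45}|^2\,|D_4D_5|}.\tag{10}$$

We claim that, after relabelling, every ball $B$ of radius $r$ near the given point satisfies
$$\int_B|D_4D_5|^{-1+\varepsilon}\,d\Theta'\lesssim r^{14}.\tag{11}$$

In rank four, the kernel vector of $G$ has at least two non-zero components. Call them 4 and 5. Then $D_4D_5\ne0$, and (11) is immediate.

In rank three, choose the block $G^{(3)}$ on $1,2,3$ to be invertible. With $y=(G_{14},G_{24},G_{34})$,
$$D_5=\det G^{(3)}\,\big(1-y^T(G^{(3)})^{-1}y\big).$$
This vanishes at the point and has non-zero gradient in $y$. So it vanishes to order at most two in one of the angles $\Theta_{i4}$. By Weierstrass preparation, the integral of $|D_5|^{-1+\varepsilon}$ over that angle is uniformly bounded. The same holds for $D_4$ and one of the $\Theta_{i5}$. The other seven angles give $r^{14}$, which proves (11).

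Put $r=1/R$. A small negative power of $|D_4D_5|$ is locally $\mu$-integrable (Appendix B). So for a large fixed $K$, the set $|D_4D_5|<r^K$ has measure $O(r^7)$. By (2), the set $|\sin\Theta_{45}|^2<r^7$ has measure $O(r^{7-\varepsilon})$. Discard both sets.

Divide the rest of $\operatorname{supp}\varphi_j$ into $O(\log R)$ pieces $E_\sigma$ on which $|\sin\Theta_{45}|^2\sim\sigma$. Equations (2), (10) and (11) give, after renaming $\varepsilon$,
$$\mu(E_\sigma)\lesssim\sigma^{1-\varepsilon},\qquad\mu(E_\sigma\cap B)\lesssim\sigma^{-1}r^{14-\varepsilon}.$$
Convolve the measure on $E_\sigma$ with a bump function of radius comparable to $r$. Plancherel's theorem and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$ give
$$R^{-20}\int_{|A|\le R}\Big|\int_{E_\sigma}\varphi_je^{i\operatorname{Re}A\cdot\Theta}d\mu\Big|^2dA\lesssim\mu(E_\sigma)\sup_B\mu(E_\sigma\cap B)\lesssim r^{14-8\varepsilon}.$$

So the root mean square of $I_j$ over $|A|\le R$ is $O(R^{-7+\varepsilon})$ for every $\varepsilon>0$. A non-zero coefficient with $a<7$ in part (c) of the Lemma would contradict this. Hence $I_j=O(|A|^{-7+\varepsilon})$ pointwise, which proves part 2.

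### 3.6 Rank Three or Four without Null Links

In rank four, $H$ is smooth, and the stationary points satisfy $A=\kappa\nabla P$. Appendix C identifies them with the angles (5) and evaluates the stationary phase formula. The result is (7).

In rank three, let $M$ be the $2\times2$ Schur complement of $G^{(3)}$, so that $P=\det G^{(3)}\det M$. The differentials of $M_{44},M_{55},M_{45}$ are independent, as one sees from the variables $G_{i4},G_{i5},G_{45}$. Since no link is null, they extend to coordinates $(M,u)$ on $T$, with $u\in\mathbb C^7$.

The measure $\delta(\det M)\,dM$ is a multiple of the image of Lebesgue measure on $\mathbb C^2$ under $M=yy^T$. So $I_j$ is an integral with smooth amplitude over $(u,y)\in\mathbb C^9$, and its phase is the real part of
$$f(u)+y^T\Omega(u)y+O(|y|^4).$$
The pairs $(u,A)$ with $df(u)=0$ form the ten-dimensional conormal bundle of the rank three locus, and $\Omega$ is a coordinate on its fibres. By Sard's theorem and a dimension count, $\det f''\ne0$ and $\det\Omega\ne0$ for generic $A$.

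A non-degenerate holomorphic Hessian $\mathcal H$ in nine variables has a real part of signature zero, and stationary phase gives the factor $(2\pi)^9/|\det\mathcal H|$. Pairing $\Theta$ with $-\Theta$ gives (8). This completes the proof of Theorem 3. ∎

### 3.7 Extraction of the Regge Terms

Bianchi, Modesto, Rovelli and Speziale [13] observed in the real model that degenerate terms need not dominate derivatives of the symbol. Here this can be made exact. Define
$$\Delta_ef=\tfrac14\big[2f(n_e)-f(n_e+2)-f(n_e-2)\big],\qquad\mathcal D=\prod_e\Delta_e^3,$$
with the other labels held fixed. These shifts preserve admissibility. Under the integral (1), $\mathcal D$ inserts the factor $W(\Theta)=\prod_e\sin^6(\operatorname{Re}\Theta_e)$.

**Theorem 4.** *Under the hypotheses of Theorem 3,*
$$\mathcal DZ=\frac{27\pi^9}{2^{20}}\sum_sW(\Theta^s)\frac{\prod_i|V_i|^2}{|V|^7|J|}\cos(\operatorname{Re}A\cdot\Theta^s)+\sum_FW(\Theta^F)\,b_F\cos(\operatorname{Re}A\cdot\Theta^F)+O(|A|^{-10}).$$

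*Proof.* Suppose the link $e$ is null at $\Theta^{(j)}$, so that $\Theta_e^{(j)}\in\pi\mathbb Z$. By part (b) of the Lemma, $e^{i\operatorname{Re}\Phi_j}$ is unchanged under $n_e\to n_e\pm2$.

By part (c) and Sections 3.3 to 3.5, the $m$-th derivatives of $e^{-i\operatorname{Re}\Phi_j}I_j$ are $O(|A|^{-4-m})$. Since $\Delta_e^3$ is a sixth difference, $\Delta_e^3I_j=O(|A|^{-10})$. The other factors of $\mathcal D$ preserve this bound. At the remaining points, apply Sections 3.4 and 3.6 with the extra amplitude $W$. ∎

### 3.8 The Features of the Asymptotic Limit

- **Dominant terms.** We have $Z=Z_0+Z_1+O(|A|^{-7+\varepsilon})$ with $Z_0>0$. No triangle inequalities restrict the generic complex areas.

- **Regge terms.** By part (b) of the Lemma, the frequency of each term in the labels is its vector of angles. So the Regge and flat terms have different frequencies and cannot cancel identically.

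- **The partition function.** Consider a closed triangulation with $N_d$ simplices of dimension $d$, and give each triangle the weight $(1+|A|)^k$. By Theorem 1 the state sum converges if $k<-2$. By Theorem 2 its integrand is non-negative. Restrict it to even $n_e$ and to a small cone on which Theorem 3 holds for every four-simplex. The shell $|A|\sim R$ then contributes at least $cR^{(k+2)N_2-4N_4}$, so the sum diverges if $(k+2)N_2\ge4N_4$. On $S^4$ one has $N_2=2N_4+2N_0-4$, so it diverges for every $k\ge0$. This includes the weight proposed in [1].

- **What is not determined.** We have bounded $Z_{\rm null}$, but have not decided whether it vanishes to all orders. The exceptional directions outside $U$ are not described explicitly, and we make no asymptotic claim along them.

## Appendix A: Eigenline Coordinates

Let $Y$ be the variety of pairs $(g,z)$ in which each $z_e$ is an eigenline of $g_i^{-1}g_j$. Let $Y'$ be the part with no null link. It is a finite covering of an open subset of $(CS^3)^5$ and has dimension 15. It is irreducible, because each $G_e^2-1$ vanishes simply on a divisor where the others do not. Its image $H$ is therefore irreducible too.

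The complement of $Y'$ has dimension at most 14. If no two points agree up to sign, there are finitely many eigenlines, and a null link imposes one condition. Otherwise the points form clusters of sizes $m_k$, and the dimension is $\sum_k\big(3+\binom{m_k}2\big)\le13$.

Let $\mathcal M$ be the set of $z$ such that the four values at each $i$ are distinct and the equations
$$\sum_jb_{ij}\nu_{ij}=0,\qquad b_{ji}=-b_{ij},\qquad\nu_{ji}=\nu_{ij},$$
have only the zero solution. This says that the linear constraints of Section 3.3 are independent.

The entries of $\nu$ span $1,z,z^2$, so the equation at $i$ gives $b_{ij}=\kappa_i/\prod_{k\ne i,j}(z_{ij}-z_{ik})$. By Möbius invariance, these numbers are proportional to $\partial t_i/\partial z_{ij}$. Thus $\mathcal M$ is also the set where $dt_1,\dots,dt_5$ are independent.

A non-zero solution has all $\kappa_i\ne0$ and requires
$$\frac{b_{12}}{b_{14}}\,\frac{b_{24}}{b_{21}}\,\frac{b_{41}}{b_{42}}=-1.$$
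Only the first factor depends on $z_{13}$, and it does so non-trivially. So $\mathcal M$ is a non-empty Zariski open set.

The part of $Y$ with $z,z'\in\mathcal M$ is a finite covering of the manifold $t(z)=t(z')$, which is non-empty and has pure dimension 15. It therefore shares a dense open subset with $Y'$. On that subset the delta functions of Section 2.3 are transversal, and the two orders of integration agree.

The same dimension counts apply with $\xi_i-\xi_j$ in place of $g_i^{-1}g_j$. Finally, the closed configurations $p_e=A_eh_e+b_e\nu_e$ over $\mathcal M$ form a vector bundle of rank at least 8. If one $A_e$ vanished identically on it, all would by symmetry, and the definition of $\mathcal M$ would force $p=0$. So this bundle maps generically finitely to the 18-dimensional space $L$, and its image has full measure. This justifies integrating over all of $L$ in (6).

## Appendix B: Proof of the Lemma

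We use two published results.

- Hironaka's resolution of singularities [14], in its algebraic and analytic forms.
- The expansion of oscillatory integrals [15, 16]. Let $f$ be real analytic and $b$ smooth with compact support, and suppose $f=0$ at all critical points in that support. Then $\int e^{i\lambda f}b$ has an expansion in terms $\lambda^{-a}(\log\lambda)^k$, with $a$ in finitely many arithmetic progressions and $k$ bounded. The coefficients and rescaled remainders are bounded by finitely many derivatives of $b$.

The treatment of the boundary below is standard in the theory of critical points of products of powers [17].

Identify $T$ with $(\mathbb C^*)^{10}$ through $e^{i\Theta_e}$. Choose a smooth projective $\bar X$ mapping birationally onto the closure of $H$ in $(\mathbb P^1)^{10}$, such that the preimage $\partial X$ of the boundary has normal crossings. Put $X=\bar X\setminus\partial X$.

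The measure $\mu$ is a multiple of $|\omega|^2$, where $\omega$ is the residue of $d\Theta/P$. By Theorem 1 its mass is finite, so **$\omega$ has no poles on $\bar X$**. Thus $\mu$ is the image of a smooth density. In particular, small negative powers of $|D_4D_5|$ are locally integrable.

Along a component $u_1=0$ of $\partial X$, the orders of the functions $e^{i\Theta_e}$ form a non-zero integer vector $m$, and
$$u_1\partial_{u_1}(A\cdot\Theta)=-iA\cdot m+O(|A||u_1|).$$
Exclude the finitely many hyperplanes $A\cdot m=0$. The field $u_1\partial_{u_1}$ is tangent to $\partial X$, so integration by parts shows that a neighbourhood of $\partial X$ contributes $O(|A|^{-\infty})$.

The same formula keeps the critical set of $A\cdot\Theta$ on $X$ away from $\partial X$, locally uniformly in $A$. This set is therefore compact and algebraic, and its image in the affine variety $T$ is finite. Over a Zariski open set of labels these images form an unramified covering, whose branches are the $\Theta^{(j)}(A)$. Non-stationary phase on the rest of $X$ gives (a).

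The form $A\cdot d\Theta$ vanishes on the smooth part of the variety of pairs (critical point, label). Each branch is dominated by a component of this variety. So $A\cdot d\Theta^{(j)}=0$, which is (b).

For (c), consider the holomorphic function
$$F(x,A)=A\cdot\big(\Theta(x)-\Theta^{(j)}(A)\big)$$
near the compact preimage of $\operatorname{supp}\varphi_j$ in $X$, with $A$ in a small ball. It vanishes at all its critical points in $x$. Resolve $F=0$ to a normal crossing divisor in this total space, by a modification that is an isomorphism where $F\ne0$.

By Sard's theorem, outside a closed null set of labels every stratum of the divisor projects submersively to the ball. Near such a label, finitely many charts $(u,A)$ cover the relevant part of the divisor. In each chart $F$ is a fixed monomial in $u$, and the amplitude is smooth in $(u,A)$. Away from the divisor the phase is non-stationary.

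Apply the quoted expansion to the real part of each monomial, with the amplitude and its $A$-derivatives in place of $b$. This proves (c). Countably many balls suffice, so the set of good labels is an open cone of full measure. ∎

## Appendix C: The Measure Factor

Up to a constant, the factor in (7) is the squared modulus of the Riemannian factor found in [11]. We give a direct holomorphic derivation. Signs of Jacobians are ignored.

Minors of $N=\operatorname{adj}\Gamma/36$, with $\det\Gamma=(24V)^2$, give
$$N_{ii}N_{jj}-N_{ij}^2=\tfrac{16}9V^2A_{ij}(s)^2,\qquad(\operatorname{adj}G)_{ij}=\frac{2^{10}V^6}{9\prod_kV_k^2}\,V_iV_j.$$
The first identity shows that (5) is consistent. The second shows that the angles (5) satisfy $A=\kappa\nabla P$, with
$$\kappa=\pm\frac{27\prod_iV_i^2}{2^{13}V^7}.$$

Conversely, at a rank four stationary point the kernel vector $v$ of $G$ has no zero component, because $A_{ij}$ is proportional to $v_iv_j\sin\Theta_{ij}$. The matrix $(v_iv_jG_{ij})$ then determines $N$, and hence $s$, up to scale. Exactly two scales, $s$ and $-s$, give the squared areas $A_e^2$. The choices of square roots in (5) give 32 stationary points for each pair $\pm s$.

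Stationary phase on $H$ assigns to each point the amplitude
$$2^{-10}(2\pi)^9\left|\frac{d\kappa\wedge\omega}{d^{10}A}\right|,$$
where the quotient is the inverse Jacobian of $(\kappa,\Theta)\mapsto\kappa\nabla P$. This is seen by writing $H$ locally as a graph.

Write $\omega=\omega_G/\prod\sin\Theta_e$, where $\omega_G$ is the residue of $dG/P$. Take the residue of $d^{15}N/\prod_i\big(\sum_jN_{ij}\big)$ in the coordinates $N_{ij}=V_iV_jG_{ij}$. This gives
$$\omega_G\wedge\frac{dV_5}{V_5}=2^{-5}\prod_iV_i^{-4}\prod_{i<j}dN_{ij}.$$
At fixed angles $d\kappa/\kappa=\frac23\,dV_5/V_5$. The adjugate map on symmetric $4\times4$ matrices has Jacobian $3(\det\Gamma)^5$, and $d^{10}\Gamma=2^{-6}d^{10}s$. Hence
$$\prod_{i<j}dN_{ij}=3\cdot2^{-6}\Big(\frac{2V}3\Big)^{10}d^{10}s.$$
By (5) and the definition of $J$,
$$\prod_e\sin\Theta_e=\Big(\frac{4V}3\Big)^{10}\frac{\prod_eA_e}{\prod_iV_i^4},\qquad d^{10}A=\frac{J\,d^{10}s}{2^{10}\prod_eA_e}.$$
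Combining these formulas,
$$\left|\frac{d\kappa\wedge\omega}{d^{10}A}\right|=\frac{|\kappa|}{2^{10}|J|}=\frac{27\prod_i|V_i|^2}{2^{23}|V|^7|J|}.$$
In particular the stationary points are non-degenerate. The 32 points of a pair $\pm s$ contribute $32\cos(\operatorname{Re}A\cdot\Theta^s)$. The constant per solution is therefore $16\cdot2^{-10}(2\pi)^9\cdot27\cdot2^{-23}=27\pi^9/2^{20}$, as in (7).

## References

1. S. K. Maran, *Spin foams for the SO(4,C) BF theory and the SO(4,C) general relativity*, gr-qc/0511027.
2. J. W. Barrett and L. Crane, *Relativistic spin networks and quantum gravity*, J. Math. Phys. 39 (1998) 3296.
3. J. C. Baez and J. W. Barrett, *Integrability for relativistic spin networks*, gr-qc/0101107.
4. L. Freidel and D. Louapre, *Asymptotics of 6j and 10j symbols*, hep-th/0209134.
5. J. D. Christensen, *Finiteness of Lorentzian 10j symbols and partition functions*, gr-qc/0512004.
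6. A. Venkatesh and X. G. Wang, *The tetrahedral (or 6j) symbol*, arXiv:2602.14908.
7. J. C. Baez and J. D. Christensen, *Positivity of spin foam amplitudes*, gr-qc/0110044.
8. J. W. Barrett and R. M. Williams, *The asymptotics of an amplitude for the 4-simplex*, Adv. Theor. Math. Phys. 3 (1999) 209.
9. J. C. Baez, J. D. Christensen and G. Egan, *Asymptotics of 10j symbols*, gr-qc/0208010.
10. J. W. Barrett and C. M. Steele, *Asymptotics of relativistic spin networks*, gr-qc/0209023.
11. W. Kamiński and S. Steinhaus, *The Barrett-Crane model: asymptotic measure factor*, arXiv:1310.2957.
12. S. K. Asante and T. Brysiewicz, *Solving the area-length systems in discrete gravity using homotopy continuation*, arXiv:2402.17080.
13. E. Bianchi, L. Modesto, C. Rovelli and S. Speziale, *Graviton propagator in loop quantum gravity*, gr-qc/0604044.
14. H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964) 109 and 205.
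15. B. Malgrange, *Intégrales asymptotiques et monodromie*, Ann. Sci. École Norm. Sup. 7 (1974) 405.
16. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988, Chapters 6 and 7.
17. J. Huh, *The maximum likelihood degree of a very affine variety*, Compositio Math. 149 (2013) 1245.
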